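# Collective modes of highly unbalanced Bose-Bose mixtures: the immiscible gas at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the double domain wall soliton formed by the minority component of a one-dimensional immiscible Bose-Bose mixture. For arbitrary masses and repulsive couplings we prove that there is exactly one such soliton for each minority atom number, and that it is a nondegenerate energy minimum. In a harmonic trap we determine the limit of every Bogoliubov frequency as the majority component enters the Thomas-Fermi regime. The spectrum consists of the modes of the majority gas and a single soliton mode, whose frequency is given explicitly by the static density profile. It reduces to the miscible result for small solitons and is exponentially small for large ones. We also obtain the splitting produced by its resonance with the majority dipole mode.

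## Introduction

Two interacting condensates mix or separate according to whether $\Delta=g_{11}g_{22}/g_{12}^2$ is larger or smaller than one. When one component is much smaller than the other, its oscillations in a trap distinguish the two situations. For a one-dimensional mixture with $\Delta>1$, Sartori and Recati [1] obtained the minority frequencies

$$\omega^2=\tilde\omega_2^2\,\frac{k(k+1)}2,\qquad \tilde\omega_2^2=\omega_2^2-\frac{g_{12}m_1}{g_{11}m_2}\,\omega_1^2 .\tag{1}$$

For $\Delta<1$ they found numerically a localized structure, the double domain wall (dDW) soliton, and fitted its frequencies.

Such states were later studied as bubble-droplets [2]. For nearly equal couplings they become explicit magnetic solitons [3], which have been observed [4]. Away from that limit, the rigorous results known to us concern single domain walls [5] and the existence of constrained minimizers in related problems [6].

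On the dynamical side, the local density approximation treats a dark soliton [7] or a dressed impurity [8] as a quasiparticle. Its squared frequency is then a buoyancy-corrected stiffness divided by an effective mass, so the form of our Eq. (12) is anticipated in [8]. That approach assumes a stable quasiparticle which decouples from the modes of the bath, although their frequencies are comparable.

In this Letter we solve the immiscible problem directly from the Gross-Pitaevskii equations. We classify the dDW solitons at all couplings, derive their frequency, and prove that the resulting list of modes is complete. We also treat a resonance at which the decoupling fails.

The gases have masses $m_i$, trap frequencies $\omega_i$, chemical potentials $\mu_i$ and couplings $g_{ij}>0$. We measure lengths in $\xi=\hbar/\sqrt{2m_1\mu_1}$ and times in $\hbar/\mu_1$. The majority and minority densities are measured in $n_0=\mu_1/g_{11}$ and $\mu_1/g_{12}$, respectively. The equations read

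$$\begin{aligned}i\partial_t\Psi_1&=\left[-\partial_x^2+y^2+|\Psi_1|^2+|\Psi_2|^2-1\right]\Psi_1,\\ i\sqrt{\sigma\rho}\,\partial_t\Psi_2&=\left[-\sigma\partial_x^2+\kappa y^2+|\Psi_1|^2+\Delta|\Psi_2|^2-\lambda\right]\Psi_2,\end{aligned}\tag{2}$$

where $y=\epsilon x$ and

$$\epsilon=\frac{\hbar\omega_1}{2\mu_1},\quad \sigma=\frac{m_1g_{11}}{m_2g_{12}},\quad \rho=\frac{m_2g_{11}}{m_1g_{12}},\quad \kappa=\rho\,\frac{\omega_2^2}{\omega_1^2},\quad \lambda=\frac{g_{11}\mu_2}{g_{12}\mu_1}.$$

In these variables $\tilde\omega_2^2=\omega_1^2(\kappa-1)/\rho$.

## Homogeneous case

### Ground state

Let $\epsilon=0$. A *dDW soliton* is a positive, even, stationary solution $(u,v)$ that tends to $(1,0)$ at infinity and has $u'>0>v'$ for $x>0$. We write $p=u^2$, $q=v^2$, $f=1-p$ and $\nu=1-\lambda$. Then

$$u''=Au,\qquad \sigma v''=Bv,\qquad A=q-f,\qquad B=p+\Delta q-\lambda .\tag{3}$$

We use the integrals

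$$N=\int q,\quad D=\int f,\quad J=\int\frac{f^2}{p},\quad I=\int\frac{u'^2}{p},\quad K=\int (u'^2+\sigma v'^2).$$

The minority atom number is $N_2=(g_{11}/g_{12})n_0\xi N$. The energy, measured from that of a fully dispersed minority component, is

$$G=K+\int\left(\tfrac12f^2-fq+\tfrac\Delta2q^2\right)=K+\tfrac12\int A^2-\tfrac{1-\Delta}2\int q^2 .\tag{4}$$

The linearization of (3) is

$$L_0=\begin{pmatrix}-\partial_x^2+A+2p&2uv\\2uv&-\sigma\partial_x^2+B+2\Delta q\end{pmatrix},\qquad Q_0[\phi]=\langle L_0\phi,\phi\rangle .$$

**Result 1.** *For all $\sigma,\Delta>0$:*

1. *A dDW soliton exists if and only if $\sqrt\Delta<\lambda<1$, that is, $\sqrt{g_{22}/g_{11}}<\mu_2/\mu_1<g_{12}/g_{11}$. It is unique, and $\ker L_0$ is spanned by $(u',v')$.*
2. *Along this branch $\nu\,dN/d\nu>N/2$, and $N$ takes every positive value exactly once.*
3. *The soliton minimizes $G$ at fixed $N$. If $\int v\phi_2=0$ then $Q_0[\phi]\ge0$, with equality only for multiples of $(u',v')$.*

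Item 2 is a quantitative form of the Vakhitov-Kolokolov condition [9]. The rest of this section proves the three statements.

*Necessary conditions.* Equations (3) have the first integral $u'^2+\sigma v'^2=W$, where

$$\begin{aligned}2W&=\nu q-fA+qB\\&=A^2-(1-\Delta)q^2+2\nu q\\&=(f-\sqrt\Delta\,q)^2+2(1-\sqrt\Delta)pq+2(\sqrt\Delta-\lambda)q .\end{aligned}\tag{5}$$

Hopf's lemma, applied to the two rows of $L_0(u',v')=0$ on $x>0$, gives $u''(0)>0>v''(0)$. Thus $W=0$ and $A>0>B$ at the origin. The three lines of (5) then give, in turn, $\nu>0$, $\Delta<1$ and $\lambda>\sqrt\Delta$. In particular the soliton approaches $(1,0)$ exponentially, and the essential spectrum of $L_0$ is positive.

*Uniqueness.* By (5), the central values lie on the curve $p=1-q+\sqrt{(1-\Delta)q^2-2\nu q}$. This curve is concave and has slope $-B/A$, so its part with $B<0$ is a single increasing arc. Two distinct solitons can therefore be labelled so that $\tilde u(0)>u(0)$ and $\tilde v(0)>v(0)$. They satisfy

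$$\big(p\,(\tilde u/u)'\big)'=u\tilde u(\tilde A-A),\qquad \sigma\big(q\,(\tilde v/v)'\big)'=v\tilde v(\tilde B-B).$$

The right-hand sides are positive as long as both ratios exceed one. Both ratios therefore increase for all $x>0$, which contradicts $\tilde u/u\to1$.

*Nondegeneracy.* Let $\phi$ be a decaying solution of $L_0\phi=-s\,(0,v)$ with $s=0$ or $1$. The ratios $a=\phi_1/u$ and $b=\phi_2/v$ obey

$$(pa')'=2p(pa+qb),\qquad \sigma(qb')'=2q(pa+\Delta qb)+sq .$$

If $\phi$ were even with $a(0)\ge0$ and $b(0)>0$, both ratios would increase forever, whereas $a\to0$. Hence

$$\text{no even decaying solution has }\phi_1(0)\ge0\text{ and }\phi_2(0)>0 .\tag{6}$$

Introduce $Y=u'\phi_1'-u''\phi_1$, $Z=\sigma(v'\phi_2'-v''\phi_2)$ and $\Gamma=-2uvu'v'$, which is positive for $x>0$. Differentiation gives $Y'=\Gamma(\phi_1/u'-\phi_2/v')$ and $Y'+Z'=sq'/2$. Therefore

$$Y+Z=\frac{sq}2,\qquad \Big(\frac{Y'}\Gamma\Big)'=\frac{Y}{u'^2}-\frac{Z}{\sigma v'^2}\quad(x>0).\tag{7}$$

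Take $s=0$. If $\phi$ is even, then $Y(0)+Z(0)=0$ shows that $\phi_1(0)$ and $\phi_2(0)$ have the same sign or both vanish. Applying (6) to $\pm\phi$ gives $\phi=0$. If $\phi$ is odd, then $Y(0)=Y(\infty)=0$, and the maximum principle in (7) gives $Y=Z=0$. Thus $\phi\propto(u',v')$.

*Existence at fixed $N$.* This step is a standard rearrangement argument. For $\Delta<1$, a broad and shallow profile with $f=q$ gives $G<0$. The energy does not increase if we replace the fields by their moduli, truncate $u$ at $1$, and take the symmetric decreasing rearrangements of $1-u$ and $v$.

Since $G+N\ge K+\frac12\int f^2$, a rearranged minimizing sequence is bounded in $H^1$ and has a uniformly convergent subsequence. The term $\int fq$ converges and the other terms are lower semicontinuous. The limit thus has $G\le\inf G<0$ and norm $N_*\in(0,N]$.

If $N_*<N$, stretching $x$ by the factor $N/N_*$ would lower both $K$ and the negative quantity $G-K$, which is impossible. The limit is therefore a minimizer, and it is a dDW soliton by the strong maximum principle.

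*Existence at fixed $\lambda$.* The set of $\lambda\in(\sqrt\Delta,1)$ admitting a soliton is now nonempty. It is open, because $L_0$ is invertible on even functions and the implicit function theorem applies. The signs of $u,v,u',v'$ persist on bounded intervals by $C^2$ closeness. They persist in the tails by the maximum principle, since $B$ and $A+2p$ are positive there.

The set is also closed in $(\sqrt\Delta,1)$. As $p<1$ and $q<\lambda/\Delta$, a sequence of solitons has a subsequential limit that is bounded and monotone, with $W(0)=0$ and $B(0)\le0$. This limit tends to an equilibrium with $W=0$. The equilibria $(p,q)=(0,0)$, $(0,\lambda/\Delta)$ and $A=B=0$ have $2W=1$, $1-\lambda^2/\Delta$ and $\nu q$, none of which vanishes. The limit therefore tends to $(1,0)$. The conditions at the origin exclude $v\equiv0$, so it is a soliton. This proves item 1.

### Stability

The relations $\int A=I$, $\int pA=-\int u'^2$ and $\int qB=-\sigma\int v'^2$ follow from (3). Together with $\int W=K$ and the first line of (5), they give

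$$D=N-I,\qquad \nu N=3K+I,\qquad G=-K-I .\tag{8}$$

In particular $\lambda N<D<N$.

Now let $\phi=\partial_\nu(u,v)$, which is even and corresponds to $s=1$. We claim that $Y>0$. If $Y(0)\le0$, then $Z(0)>0$, so $\phi_1(0)\ge0$ and $\phi_2(0)>0$, contrary to (6). If $Y\le0$ at some $x>0$, then $Y$ has a nonpositive interior minimum. There $Z>0$, so the second equation in (7) has a nonnegative left-hand side and a negative right-hand side. This proves the claim.

Integration by parts gives $dK/d\nu=\int(Y+Z)=N/2$ and $dI/d\nu=\int Y/p$. Differentiating the second identity in (8), we find

$$\nu\frac{dN}{d\nu}=\frac N2+\int\frac Yp>\frac N2 .\tag{9}$$

Thus $N$ is strictly monotone. Since a minimizer exists for every $N$, item 2 follows and every soliton is a minimizer. Hence $Q_0\ge0$ under the constraint $\int v\phi_2=0$.

A null vector of the constrained form solves $L_0\phi=c\,(0,v)$, so $\phi+c\,\partial_\nu(u,v)\in\ker L_0$. The constraint and (9) force $c=0$, which proves item 3.

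## Trapped case

### Stationary state

We fix $\sigma,\rho$, a soliton with $\sqrt\Delta<\lambda<1$, and $\kappa>\lambda$, and let $\epsilon\to0$. The majority atom number grows as $N_1\simeq4n_0\xi/3\epsilon$, so this is the highly unbalanced limit. The first parameter set used in [1] for the soliton modes corresponds to $\epsilon\approx0.01$ and $N\approx3$.

Let $\eta$ be the ground state of the majority gas alone. We show in the last section that, for small $\epsilon$, Eqs. (2) have a positive, even, stationary solution

$$\psi=(\psi_1,\psi_2)=(\eta u,\,v)+O(\epsilon^{5/3})\tag{10}$$

with an error uniform in $x$.

### Collective modes

Perturb this state as $\Psi_i=\psi_i+\phi_i+i\psi_i\vartheta_i$ at fixed atom numbers, $\int\psi_i\phi_i=0$. Let $L$ be the linearization of the stationary equations at $\psi$, and set

$$Q[\phi]=\langle L\phi,\phi\rangle,\qquad j_i=2\int_x^\infty\psi_i\phi_i,\qquad T=T_1+T_2=\int\frac{j_1^2}{\psi_1^2}+\rho\int\frac{j_2^2}{\psi_2^2}.$$

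Eliminating the phases from the linearized equations gives $T(\partial_t^2\phi,\cdot)=-4Q(\phi,\cdot)$ for the associated bilinear forms. In our units $\omega_1=2\epsilon$. Apart from the two global phase modes, the Bogoliubov frequencies are therefore given exactly by

$$Q(\phi,\cdot)=\epsilon^2\Lambda\,T(\phi,\cdot),\qquad \Lambda=\omega^2/\omega_1^2 .\tag{11}$$

**Result 2.** *Put $S=\kappa N-D$ and $M=\rho N+J$.*

1. *For every $n$, the $n$-th eigenvalue of (11) converges to the $n$-th smallest member, counted with multiplicity, of the list formed by $k(k+1)/2$, $k\ge1$, and the single number $\Omega^2/\omega_1^2=S/M$. In physical units,*

$$\Omega^2=\frac{m_2\omega_2^2N_2-m_1\omega_1^2\int(n_0-n_1)\,dx}{M^*},\qquad M^*=m_2N_2+m_1\int\frac{(n_0-n_1)^2}{n_1}\,dx,\tag{12}$$

   *where $n_1=n_0u^2$ is the majority density of the homogeneous soliton.*

2. *If $\Omega=\omega_1$, the two lowest modes have $\Lambda_\pm=1\pm(D+J)\sqrt{3\epsilon/4M}+o(\sqrt\epsilon)$. Equivalently,*

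$$\omega_+-\omega_-=\frac{m_2N_2\,(\omega_2^2-\omega_1^2)}{\omega_1\sqrt{m_1N_1M^*}}\,\big(1+o(1)\big).\tag{13}$$

The values $k(k+1)/2$ are the hydrodynamic modes of the majority gas [10]. The additional mode is a rigid translation of the soliton. The second term of $M^*$ is the inertia of the majority atoms flowing back through it, an integral of the type introduced by Leggett [11]. The modes $k\ge2$ of Eq. (1) have no counterpart on the scale of the trap frequency.

For small $\epsilon$ the state is linearly stable if $S>0$ and unstable if $S<0$. Since $D<N$, we have $S>0$ whenever $\tilde\omega_2^2\ge0$.

Equation (12) has two explicit limits. For $\kappa\ge1$ and $N\to0$,

$$\Omega^2=\tilde\omega_2^2\left[1-\frac{g_{12}^2}{g_{11}^2}\,\frac{(1-\Delta)N^2}{12}\right]+o(N^2).\tag{14}$$

The leading term is the dipole frequency of Eq. (1). The correction is linear in $\Delta$ and lowers the frequency as $g_{22}$ decreases, which is the trend fitted in [1].

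For $\kappa>\sqrt\Delta$ and $N\to\infty$,

$$\ln\frac{\Omega}{\omega_1}=-\frac N2\sqrt{\sqrt\Delta-\Delta}+o(N).\tag{15}$$

A large soliton is exponentially slow because the majority atoms must tunnel through it. It remains bound to the trap centre for $\sqrt\Delta<\kappa<1$, where Eq. (1) would give an imaginary frequency.

## Conclusions

The dDW solitons form a single branch of nondegenerate energy minima throughout the immiscible regime. In a trap they add exactly one mode to the hydrodynamic spectrum. Its frequency (12) requires only a static profile, and it extends the dipole formula of [1] to solitons of any size. The splitting (13) is of order $\sqrt{N_2/N_1}$ and gives direct access to $M^*$.

The limit $\epsilon\to0$ is taken at fixed $\Delta<1$ and fixed $N$, so it does not describe the crossover at $\Delta=1$. We have not computed the soliton breathing frequency, which leaves the trap scale in this limit. The trapped results concern the linearized dynamics, and we do not claim that (10) is the global energy minimum.

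## Analytical method

Here we prove (10), Result 2, (14) and (15). Constants $c,C$ are independent of $\epsilon$, and $\tilde O$ denotes a bound that holds up to powers of $|\ln\epsilon|$.

*The background.* We use Theorem 1 of Gallo and Pelinovsky [12]. It gives $\eta=\epsilon^{1/3}H\big((1-y^2)/\epsilon^{2/3}\big)+O(\epsilon)$ uniformly. Here $H$ is the positive, increasing Hastings-McLeod function, with $H(z)\sim\sqrt z$ as $z\to+\infty$. The higher terms of their expansion give $\eta=\sqrt{1-y^2}+O(\epsilon^2)$ on compact subsets of $|y|<1$. On such sets the equation for $\eta$ and interpolation give $\eta'=O(\epsilon^2(1+|x|))$. With $y_1=1+\epsilon^{2/3}$, we also have

$$\eta^2\asymp\epsilon^{2/3}+(1-y^2)_+\qquad(|y|\le y_1).\tag{16}$$

Put $\Pi=\eta^2+(y^2-1)_+\ge c\epsilon^{2/3}$ and

$$\|\phi\|^2=\int\phi_1'^2+\Pi\phi_1^2+\phi_2'^2+(1+y^2)\phi_2^2 .$$

Then $\|\phi\|_{H^1}\le C\epsilon^{-1/3}\|\phi\|$. The Hessian at $(\eta,0)$ is

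$$Q_b[\phi]=\int\eta^2\big((\phi_1/\eta)'\big)^2+2\eta^2\phi_1^2+\sigma\phi_2'^2+(\kappa y^2+\eta^2-\lambda)\phi_2^2 .$$

Its first two terms also equal $\int\phi_1'^2+(y^2-1+3\eta^2)\phi_1^2$. These two expressions, (16) and $\min(1,\kappa)>\lambda$ show that $Q_b[\phi]\asymp\|\phi\|^2$.

*Compactness.* The Hessian $\hat Q$ at $(\eta u,v)$ equals $Q_b$ plus a matrix potential. This potential is bounded by $Ce^{-c|x|}$ and converges uniformly as $\epsilon\to0$. If $\|\phi_\epsilon\|$ is bounded, a subsequence converges weakly in $H^1_{\rm loc}$ to some $\phi\in H^1$, and the contribution of the potential converges. The integrand of $Q_b$ is nonnegative, so for every $\delta>0$

$$\liminf\hat Q[\phi_\epsilon]\ge Q_0[\phi]+\liminf\int_{\delta<|y|<1-\delta}2\eta^2\phi_{\epsilon,1}^2 .\tag{17}$$

Moreover, if $\phi=0$ then $\hat Q[\phi_\epsilon]-Q_b[\phi_\epsilon]\to0$.

*The stationary state.* On even functions, $\hat Q$ has a uniformly bounded inverse from the dual norm to $\|\cdot\|$. Otherwise there would be a normalized sequence whose images tend to zero. Its limit would be an even element of $\ker L_0$, hence zero. Then $Q_b[\phi_\epsilon]\to0$, a contradiction.

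The residual of $(\eta u,v)$ in the stationary equations is

$$\big(-2\eta'u'+\eta u(\eta^2-1)(u^2-1),\ \ [\kappa y^2+(\eta^2-1)u^2]\,v\big).$$

It is $O(\epsilon^2)$ in the dual norm. On a ball of radius $C\epsilon^2$, the nonlinear terms have Lipschitz constant $O(\epsilon^{-1}\cdot\epsilon^2)$. The contraction principle thus yields a solution with $\|\psi-(\eta u,v)\|\le C\epsilon^2$, which implies (10). It also follows that $Q=\hat Q+O(\epsilon)\|\cdot\|^2$.

By (10) and (16), $\psi_1\asymp\eta$ for $|y|\le y_1$, and $\psi_2>0$ on any fixed interval $|x|\le x_0$. For $x_0$ large, the potentials in (2) are positive outside these respective regions. The maximum principle gives positivity everywhere, and for $x'\ge x\ge0$

$$\psi_2(x')\le C\psi_2(x)e^{-c(x'-x)},\qquad \psi_1(x')\le\psi_1(x)e^{-\sqrt{y^2-1}\,(x'-x)}\ \ (y\ge y_1).\tag{18}$$

Young's inequality and the first bound give $T_2[\phi]\le C\int\phi_2^2$.

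The same contradiction argument, now using (17) and item 3 of Result 1, gives

$$Q[\zeta]\ge c\|\zeta\|^2\qquad\text{whenever}\quad\int\psi_2\zeta_2=\int v'\zeta_2=0 .\tag{19}$$

*The translation mode.* Differentiating the stationary equations gives the exact identity

$$L\psi'=-2\epsilon^2x\,(\psi_1,\kappa\psi_2).\tag{20}$$

Let $\ell=\ln^2\epsilon$. Choose a smooth even cutoff $\theta(x/\ell)$, equal to one for $|x|\le\ell$ and to zero for $|x|\ge2\ell$. Set $\tau=\theta\psi'$, which conserves both atom numbers by parity.

On $|x|\le2\ell$ we have $\psi=(u,v)+\tilde O(\epsilon^2)$ in $H^1$. Hence (20) shows that $L\tau=\tilde O(\epsilon^2)$ in the dual norm, and that

$$Q[\tau]=-\epsilon^2\int\theta^2x\,(\psi_1^2+\kappa\psi_2^2)'+\int\theta'^2(\psi_1'^2+\sigma\psi_2'^2)=\epsilon^2S+\tilde O(\epsilon^4).$$

Also, $j_1[\tau]=f+\tilde O(\epsilon^2)$, and it vanishes for $|x|>2\ell$. Since $T_2[\psi']=\rho\int\psi_2^2$, we obtain $T[\tau]=M+\tilde O(\epsilon^2)$.

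*The remaining modes.* Write any number-conserving perturbation as $\phi=X\tau+\zeta$ with $\int v'\zeta_2=0$. Put

$$R^2=X^2+\epsilon^{-2}\|\zeta\|^2,\qquad h_\epsilon(y)=\epsilon^{-1/2}j_1[\zeta](y/\epsilon).$$

Then

$$T_1[\zeta]=\int\frac{h_\epsilon^2}{\psi_1^2}\,dy,\qquad \int_{-1}^1h_\epsilon'^2\,dy=\frac4{\epsilon^2}\int_{|y|<1}\psi_1^2\zeta_1^2\,dx\le CR^2 .$$

The Cauchy-Schwarz inequality gives $h_\epsilon(y)^2\le CR^2\int_{|y|}^\infty(\psi_1^2/\Pi)\,dy'$. Using (16) and (18), we find

$$\frac{h_\epsilon^2}{\psi_1^2}\le CR^2\quad(|y|\le y_1),\qquad \frac{h_\epsilon^2}{\psi_1^2}\le\frac{CR^2\epsilon}{(y^2-1)^{3/2}}\quad(|y|>y_1).\tag{21}$$

The second region contributes only $O(\epsilon^{2/3})R^2$ to $T_1$. The first bound gives $T_1(\tau,\zeta)=\tilde O(\sqrt\epsilon)R$. Collecting these estimates,

$$\epsilon^{-2}Q[\phi]=SX^2+\epsilon^{-2}Q[\zeta]+o(1)R^2,\qquad T[\phi]=MX^2+T_1[\zeta]+o(1)R^2 .\tag{22}$$

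By (19) and (22), $\epsilon^{-2}Q+CT\ge cR^2$. At fixed $\epsilon$ the form $T$ is compact, so (11) has a discrete spectrum given by the min-max principle.

Consider a sequence with $T$ and $\epsilon^{-2}Q$ bounded above, so that $R$ is bounded. Along a subsequence $X$ converges, and $h_\epsilon\to h$ weakly in $H^1(-1,1)$ and uniformly. By (21), $h(\pm1)=0$ and dominated convergence applies to $T_1$.

Now apply (17) to $\zeta/\epsilon$, whose local limit has $Q_0\ge0$ by Result 1. Since $\psi_1/\eta\to1$ on $\delta<|y|<1-\delta$, letting $\delta\to0$ gives

$$\liminf\frac{Q[\phi]}{\epsilon^2}\ge SX^2+\frac12\int_{-1}^1h'^2\,dy,\qquad T[\phi]\to MX^2+\int_{-1}^1\frac{h^2}{1-y^2}\,dy .\tag{23}$$

Conversely, take $h\in C_c^\infty(-1,1)$ constant near the origin. Such functions are dense in $H_0^1$. Set $\zeta_2=0$ and $\zeta_1=-\epsilon^{3/2}h'(y)/2\psi_1$. Then

$$Q[\zeta]=\int\psi_1^2\big((\zeta_1/\psi_1)'\big)^2+2\psi_1^2\zeta_1^2=\frac{\epsilon^2}2\int h'^2\,dy+O(\epsilon^4),$$

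so (23) holds with equality.

These trial functions bound each eigenvalue from above by the corresponding eigenvalue of the limiting forms. Applying (23) to the span of the first $n$ orthonormal eigenfunctions gives the matching lower bound. It also shows that their limits are orthonormal eigenfunctions of the limiting problem.

That problem has the eigenvalue $S/M$, with $h=0$. Its other eigenvalues solve $-\frac12(1-y^2)h''=\Lambda h$. The solutions are $h=(1-y^2)P_k'(y)$, with $P_k$ the Legendre polynomials and $\Lambda=k(k+1)/2$, and they form a complete set. This proves item 1 of Result 2.

*The resonance.* Let $S=M$, so that $(\kappa-\rho)N=D+J$. Either of the two lowest normalized eigenfunctions has a subsequential limit with $h=h_0(1-y^2)$ and $MX^2+\frac43h_0^2=1$. Put $t=(1-\Lambda)/\sqrt\epsilon$.

Test (11) with $\tau$. Because $\int f/p=D+J$, the estimates above give

$$MX=\Lambda\left[MX+\sqrt\epsilon\,(D+J)h_0\right]+o(\sqrt\epsilon).$$

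Testing with $\psi'$ and using (20) gives, exactly,

$$(\Lambda-1)\int j_1+(\Lambda\rho-\kappa)\int j_2=0 .$$

Here $\int j_1=\epsilon^{-1/2}\big(\tfrac43h_0+o(1)\big)$ and $\int j_2=-NX+o(1)$. The two relations show that $t$ is bounded, and in the limit

$$tMX=(D+J)h_0,\qquad \tfrac43\,t\,h_0=(D+J)X .$$

Thus $t^2=3(D+J)^2/4M$. The two limiting eigenfunctions are orthogonal, so both signs of $t$ occur. This proves item 2.

*Small solitons.* Write $e=(1-\Delta)^2/48\sigma$. The sharp inequality $\int v^4\le3^{-1/2}\|v'\|_2\|v\|_2^3$ gives

$$\sigma\int v'^2-\frac{1-\Delta}2\int q^2\ge-eN^3 .$$

Using its optimal hyperbolic secant profile in (4), with $f=q$, gives $G\le-eN^3+O(N^5)$. Hence $G=-eN^3+O(N^5)$ and $\int(u'^2+A^2)=O(N^5)$.

Since $K+\frac12\int f^2\le N$, we have $p\to1$ uniformly, and so $I=O(N^5)$. Equations (8) and (4) now give $D=N+O(N^5)$, $K=eN^3+O(N^5)$ and $\int q^2=(1-\Delta)N^3/12\sigma+O(N^5)$. As $f=q-A$, we have $J=(1+o(1))\int q^2$. Substituting in $S/M$, with $\sigma\rho=g_{11}^2/g_{12}^2$, yields (14).

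*Large solitons.* As $N\to\infty$ we have $\lambda\to\sqrt\Delta$. The relation $dK/d\nu=N/2$ and the monotonicity of $N$ imply $K=o(N)$. By (8), $D/N\to\sqrt\Delta$ and $I/N\to1-\sqrt\Delta$.

Fix $\delta\in(0,1)$, and let $(0,x_\delta)$ be the part of $x>0$ where $p<\delta$. Then $2(1-\delta)x_\delta\le D$. On this interval $A\le\gamma^2:=\lambda/\Delta-1+\delta$. Since $w=u'/u$ solves $w'=A-w^2$ with $w(0)=0$, we have $w\le\gamma$ there. Consequently

$$\frac{I-K/\delta}{\gamma}\le2\int_0^\infty w=\ln\frac1{p(0)}\le\frac{\gamma D}{1-\delta}+\ln\frac1\delta .$$

Divide by $N$, let $N\to\infty$ and then $\delta\to0$. Both bounds tend to $\sqrt{\sqrt\Delta-\Delta}$.

Finally, $J\le D/p(0)$. Since $A\le1/\Delta$, the function $w$ is uniformly bounded, which gives $J\ge c/p(0)$. Together with $S/N\to\kappa-\sqrt\Delta$, this proves (15).
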